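# A short, self-contained determination of the minimum $W_4$-saturated graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Hu, Ji and Cui proved that $\mathrm{sat}(n,W_4)=\lfloor(5n-10)/2\rfloor$ for all $n\ge6$ and determined all extremal graphs. We give a much shorter proof of the full theorem, using no outside results. Ollmann's theorem on $C_4$-saturated graphs, which the original proof assumes, becomes a corollary.

## 1. Introduction

A graph $G$ is *$J$-saturated* if it contains no copy of $J$, but adding any missing edge creates one. The least number of edges in such a graph on $n$ vertices is $\mathrm{sat}(n,J)$. The wheel $W_k=K_1\vee C_k$ consists of a $k$-cycle (the *rim*) and a *hub* joined to each rim vertex by a *spoke*.

Erdős, Hajnal and Moon [1] solved the saturation problem for cliques, including $W_3=K_4$. Ollmann [3] solved it for $C_4$, and Tuza [6] gave a shorter proof. Song, Hu, Ji and Cui [5] solved it for $W_4$, and theirs is the only proof we know of. Qiu, He, Lu and Xu [4] proved that $\mathrm{sat}(n,W_k)=n-1+\mathrm{sat}(n-1,C_k)$ for $k\ge8$ and $n\ge56k^3$. Neither this result nor the more recent theorem on joins in [2] covers $W_4$.

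A new vertex is *attached* to an edge if it is joined to both ends of that edge. A *single* on an edge is one new vertex attached to it. A *pair* on an edge consists of two new adjacent vertices, both attached to it. Below, "any number" includes zero.

* **Type I.** Take $K_4$ and three of its edges that form a star or a triangle. Put one single on each of at least two of these edges, and any number of pairs on each of the three.
* **Type II.** Take $K_4$ on $\{a,b,c,d\}$. Put one single and any number of pairs on each of $ab$ and $ac$. Add two adjacent *special* vertices, one attached to $bc$ and the other to $ad$.
* **Type III.** Take $W_5$ and put any number of pairs on each of two consecutive spokes.

**Theorem 1** (Song, Hu, Ji and Cui [5]). *For $n\ge6$ we have $\mathrm{sat}(n,W_4)=\lfloor(5n-10)/2\rfloor$. The extremal graphs are exactly the $n$-vertex graphs of Types I, II and III.*

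In the notation of [5], Type I with a star is $\mathcal A_n^1$ (three singles) or $\mathcal A_n^2$ (two singles). The remaining graphs of Type I form $\mathcal B_n^1$ (three singles) and $\mathcal B_n^2$ (two singles). Type II is $\mathcal B_n^3$, and Type III is $\mathcal A_n^3$.

**What is new.** Our contribution is the proof. The proof in [5] uses Ollmann's theorem, 26 numbered claims, nested subcases, and a separate study of 4-regular graphs on 10 and 11 vertices. We keep its starting point: fix a vertex $x$ of minimum degree, sort the other vertices by their neighbours in $N(x)$, and count edges by discharging. Our "parents" are the "shadows" of [5]. Three changes remove most of the work.

1. In [5], $x$ lies in as few triangles as possible. We prefer an $x$ in at least two triangles, where the count is strongest. If there is no such $x$, then *all* vertices of minimum degree lie in at most one triangle, which is very restrictive by Lemma 2(c).
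2. For minimum degree 2, one observation applied to each vertex of degree 2 gives five of the six families of [5] at once.
3. The sixth family comes directly from equality in the count, so Ollmann's theorem is not needed.

We write $N[v]=N(v)\cup\{v\}$, and $t(v)=e(G[N(v)])$ for the number of triangles containing $v$. A vertex *misses* another vertex if they are non-adjacent. The length of a path is its number of edges.

## 2. The listed graphs are saturated

The complement of $W_4$ consists of two disjoint edges and an isolated vertex. Hence:

> **(∗)** Five vertices span a copy of $W_4$ if and only if each misses at most one of the other four.

Deleting any vertex of $W_4$ leaves a graph containing $C_4$. So $K_1\vee F$ contains $W_4$ exactly when $F$ contains $C_4$. Hence:

> **(∗∗)** $K_1\vee F$ is $W_4$-saturated if and only if $F$ is $C_4$-saturated.

**Size.** The quantity $2e-5n$ equals $-8$ for $K_4$ and $-10$ for $W_5$. A single lowers it by 1. A pair leaves it unchanged, as do the two special vertices. So it equals $-10$ or $-11$ for every listed graph, that is, $e=\lfloor(5n-10)/2\rfloor$. Graphs of Type I exist for all $n\ge6$.

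**Types I and II.** A single has degree 2, so it lies in no $W_4$. A $W_4$ through a vertex $u$ of degree 3 contains $N[u]$. If $u$ belongs to a pair, the fifth vertex misses both members of the pair, contrary to (∗). If $u$ is special, the $W_4$ must contain both special vertices and the whole $K_4$, which is impossible. So these graphs are $W_4$-free.

Let $K$ be the initial $K_4$. Let $u,v$ be non-adjacent, where $u\notin K$ is attached to the edge $f$. If $v\notin K$, then $v$ is attached to an edge $f'$ that meets $f$. By (∗), the following vertices span a $W_4$ once $uv$ is added.

* If $v\in K$, take $K\cup\{u\}$.
* If $f'\ne f$, take $f\cup f'\cup\{u,v\}$.
* If $f'=f$, we may assume that $u$ belongs to a pair $\{u,u'\}$. Take $f\cup\{u,u',v\}$.

**Type III.** This graph is $K_1\vee F$, where $F$ is a 5-cycle with pendant triangles at two consecutive vertices. Clearly $F$ is $C_4$-free, and non-adjacent vertices of the 5-cycle are joined by a path of length 3. Let $cuu'$ be a pendant triangle at $c$, and let $v$ miss $u$. Every vertex of $F$ is within distance 2 of $c$, so there is a path $uu'cv$ or a path $ucwv$. Thus $F$ is $C_4$-saturated, and (∗∗) applies.

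## 3. Two lemmas and a count

In Sections 3–6, $G$ is a $W_4$-saturated graph with $n\ge6$ vertices and
$$2e(G)\le5n-10.$$
It remains to show that $G$ is of Type I, II or III.

For non-adjacent $u,v$, a *witness* for $uv$ is the vertex set of a $W_4$ in $G+uv$.

**Lemma 2.** *Let $U$ be a witness for $uv$.*

*(a) The graph $G[U\setminus\{u,v\}]$ is connected. If one of its vertices $w$ has degree 3 in $G$, then $N[w]\subset U$, and the fifth vertex of $U$ is adjacent in $G+uv$ to all of $N(w)$.*

*(b) The vertices $u,v$ have a common neighbour in $U$. If they have only one, say $h$, then $G[N(h)]$ contains a $u$–$v$ path of length 3. In particular, $\deg h\ge4$ and $t(h)\ge3$.*

*(c) If each of $u,v$ lies in at most one triangle of $G[U]$, then $U=\{u,v,h,y,z\}$, where $uhy$, $hyz$ and $vhz$ are triangles of $G$.*

*Proof.* Part (a) follows from the 3-connectivity of $W_4$ and (∗). The wheel must use the edge $uv$. If $uv$ is a spoke, then $u,v$ have two common neighbours in $U$, and the hub, which is $u$ or $v$, lies in two triangles of $G[U]$. Otherwise the wheel has a hub $h$ and a rim $uyzvu$. This gives (b) and (c). ∎

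The edge bound gives $\delta(G)\le4$. So a vertex of minimum degree has a non-neighbour, and a witness shows that $\delta(G)\ge2$.

Given a vertex $x$ of minimum degree, called the *root*, put $A=N(x)$ and $R=V(G)\setminus N[x]$. For $v\in R$, put
$$L(v)=N(v)\cap A,\qquad \ell(v)=|L(v)|.$$
A *supporter* of $v\in R$ is a neighbour $w\in R$ of $v$ such that

* (i) $|L(v)\cap L(w)|\ge2$, or
* (ii) $L(w)$ contains both ends of an edge that has an end in $L(v)$.

**Lemma 3.** *Every $v\in R$ has a supporter, unless $L(v)$ contains both ends of a path of length 2 in $G[A]$.*

*Proof.* Consider a $W_4$ in $G+xv$. If $x$ is adjacent in $G+xv$ to all four other vertices, then those four span a cycle $vywzv$ with $y,w,z\in A$. This is the stated exception.

Otherwise $x$ misses a vertex $w\in R$ of the wheel. By (∗), the remaining vertices $v,y,z$ are adjacent in $G+xv$ to both $x$ and $w$, so $y,z\in L(w)$. Also, at most one of $vy,vz,yz$ is missing. So $w$ satisfies (i) or (ii). ∎

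In particular, $\ell(v)\ge1$ for all $v\in R$. Put
$$P=\{v\in R:\ell(v)=1\},\qquad Q=R\setminus P.$$
All supporters lie in $Q$. Each $p\in P$ has a supporter of kind (ii). Fix one, call it the *parent* of $p$, and call $p$ its *child*. Note that an isolated vertex of $G[A]$ has no neighbour in $P$.

Give each $v\in R$ the *initial charge* $\ell(v)+\deg v-5$. We have
$$2e(G)=2\deg x+2t(x)+\sum_{v\in R}\bigl(\ell(v)+\deg v\bigr)$$
and $n=1+\deg x+|R|$. So the edge bound says that
$$\text{total charge}\ \le\ 3\deg x-5-2t(x).\tag{1}$$

Let each child take one unit from its parent, and call the resulting charge $\mu$. Let $H$ be $G[R]$ with all child–parent edges deleted. If $\ell(v)\le2$, then
$$\mu(v)=\deg_Hv-1,\quad\text{which equals }\deg v-3\text{ if }v\text{ has no children}.\tag{2}$$

## 4. Minimum degree two

**Proposition 4.** *If $\delta(G)=2$, then $G$ is of Type I or II.*

*Proof.* Take any root $x$, with $N(x)=\{a,b\}$. By Lemma 3, each $v\in R$ has a neighbour in $Q$, and $ab$ is an edge if $v\in P$. If $v$ had two neighbours $q,q'\in Q$, then $\{a,b,v,q,q'\}$ would span a $W_4$. So the following holds for *every* vertex $x$ of degree 2.

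> **(D)** If $N(x)=\{a,b\}$, then each vertex outside $N[x]$ is adjacent to $a$ or $b$, and to exactly one common neighbour of $a$ and $b$. In particular, no other vertex has neighbourhood $\{a,b\}$.

Thus $G[Q]$ is a perfect matching, and $\mu=0$ on $Q$. Moreover, $ab$ is an edge: otherwise $P=\emptyset$, and a witness for $ab$ would violate the connectivity in Lemma 2(a). Now (1) and (2) give
$$\sum_{p\in P}(\deg p-3)\le-1.\tag{3}$$
So some $y\in P$ has degree 2, say $N(y)=\{a,c\}$ with $c\in Q$. Let $d$ be the neighbour of $c$ in $Q$. Then $K=\{a,b,c,d\}$ is a clique.

Label each vertex of $P$ by its two neighbours outside $P$. Give $x$ and the vertices of $Q\setminus K$ the label $ab$. By (D) for $y$, each label in $P$ is $ac$, $bc$, $ad$, or $aq$ with $q\in Q\setminus K$. The common neighbours of $a$ and $c$ are $b$, $d$ and the vertices labelled $ac$. So (D) for $y$ also gives:

> **(E)** Every vertex other than $y$ with label $ac$ or $aq$ ($q\in Q\setminus K$) has a neighbour labelled $ac$.

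Hence a second vertex $z\in P$ of degree 2 must have label $bc$ or $ad$. By (D) for $z$, the other of these two labels then does not occur, and $z$ is unique. By (3), $P$ therefore has at most one vertex of degree at least 4, and has none unless $z$ exists.

Suppose that some $p$ has label $aq$ with $q\in Q\setminus K$. Applying (E) twice shows that $p$ has a neighbour labelled $ac$ of degree at least 4. So $z$ exists. Its label is $ad$, by (D), since $p$ misses $b$ and $c$. Interchanging $(y,c)$ and $(z,d)$, we see that $p$ also has a neighbour labelled $ad$ of degree at least 4. This is a contradiction.

So every vertex outside $K$ has exactly two neighbours in $K$, given by its label $ab$, $ac$, $bc$ or $ad$. By (∗), the labels of adjacent vertices are equal or disjoint, and no vertex has two neighbours with its own label.

If $bc$ or $ad$ does not occur, then the labels lie in a star or a triangle, and $G-K$ consists of singles and pairs. The singles include $x$ and $y$, and they lie on distinct edges by (D). So $G$ is of Type I.

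If both occur, then $z$ does not exist, so $G-K$ consists of the isolated vertices $x,y$ and disjoint edges. A vertex labelled $bc$ and a vertex labelled $ad$ then have no common neighbour, so they are adjacent by Lemma 2(b). Hence each of these labels occurs exactly once, and $G$ is of Type II. ∎

## 5. A vertex of degree three in exactly two triangles

**Proposition 5.** *If $\delta(G)=3$ and some vertex $x$ of degree 3 has $t(x)=2$, then $G$ is of Type III.*

*Proof.* Take such an $x$ as the root, choosing one with a neighbour of degree 3 if possible. Then $G[A]$ is a path $amb$. By (∗), no $v\in R$ has $L(v)=A$. Split $Q$ into $Q_a$, $Q_b$ and $Z$, according as $L(v)$ is $\{a,m\}$, $\{b,m\}$ or $\{a,b\}$. Put $S=Q_a\cup Q_b$.

By Lemma 3, each vertex of $S$ has a supporter, which must lie in $S$. The vertices of $P\cup Z$ have no children. So $\mu\ge0$ everywhere by (2), while the total charge is at most 0 by (1). Hence $H$ is a perfect matching of $R$, and we write $\bar v$ for the partner of $v$. This matching pairs $S$ with itself and $P\cup Z$ with itself. Every vertex of $P\cup Z$ has degree 3.

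*Step 1: every $p\in P$ has $L(p)=\{m\}$.* Suppose, say, that $L(p)=\{a\}$. Then the parent of $p$ lies in $Q_a$. So the only possible common neighbour of $p$ and $b$ is $\bar p$, which has degree 3. This contradicts Lemma 2(b).

*Step 2: there is an edge between $Q_a$ and $Q_b$.* We call such edges *cross edges*. A witness for $ab$ avoids $x$ by Lemma 2(a), and avoids $P$ by Step 1 and (∗). Its three vertices other than $a,b$ induce a connected graph, and $G[Q]$ has maximum degree at most 1. So these vertices are $m,y,z$, with $y,z\in Q$. Each of $y,z$ misses a vertex of $A$. By (∗), they are adjacent and miss different vertices of $A$. So we may take $y\in Q_a$ and $z\in Q_b$.

*Step 3: $Z=\emptyset$.* Suppose that $v\in Z$, so $N(v)=\{a,b,\bar v\}$. The vertex $\bar v$ has at most one neighbour in $S$, so by symmetry we may assume that it misses $y$. Then $a$ is the only common neighbour of the non-adjacent vertices $v$ and $y$. By Lemma 2(b), $G[N(a)]$ contains a path of length 3 starting at $v$. Its second vertex is $\bar v$, so $\bar v\in Z$ by Step 1. But then $N(\bar v)=\{a,b,v\}$, and the path cannot continue.

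Thus $m$ is adjacent to all other vertices. By (∗∗), any two non-adjacent vertices of $F=G-m$ are joined by a path of length 3 in $F$.

*Step 4: for each $p\in P$, the vertices $p$ and $\bar p$ have the same parent, which lies on a cross edge.* Let $s$ and $r$ be the parents of $p$ and $\bar p$. A path of length 2 in $F$ from $p$ ends at $r$, at $\bar s$, at a child of $s$, or at the neighbour of $s$ in $\{a,b\}$. There are paths of length 3 from $p$ to both $a$ and $b$. So one of $r,\bar s$ lies in $Q_a$ and the other in $Q_b$. If $r=s$, we are done.

Suppose that $r\ne s$. Then a path of length 3 from $p$ to $\bar s$ must pass through the neighbour of $s$ in $\{a,b\}$. So $s,\bar s$ lie in the same one of $Q_a,Q_b$. The vertex $r$ lies in the other, and so does $\bar r$, by the same argument for $\bar p$. Hence $a$, $b$ and $m$ all have degree at least 4. But $\deg p=3$, $t(p)=2$, and $p$ has the neighbour $\bar p$ of degree 3. This contradicts the choice of $x$.

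So $F$ consists of the path $axb$, a path $ayzb$ for each cross edge $yz$, and pendant triangles at vertices of these paths. If there were two cross edges, their ends in $Q_a$ would not be joined by a path of length 3. Hence $F$ is a 5-cycle with pendant triangles. Since $F$ has diameter at most 3, the cycle vertices that carry triangles are pairwise adjacent. Thus $G$ is of Type III. ∎

## 6. There are no other graphs

**Proposition 6.** *If $\delta(G)=3$, then some vertex of degree 3 lies in exactly two triangles.*

*Proof.* Suppose not. Choose a root $x$ with $t(x)$ as large as possible.

**Case 1: $t(x)=3$.** By (∗), $\ell\le2$ on $R$. By (1), the total charge is at most $-2$. Partition $R$ into families, each consisting of a vertex $q\in Q$ and its children. By (2), a family has total charge at least $-1$. The total is negative only if $\deg_Hq=0$ and all children of $q$ have degree 3. So there are two such vertices $q,q'$, and their only neighbours in $R$ are their own children.

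Each of $q,q'$ has a child, as $\delta(G)=3$. In fact each has at least two, since with just one it would have degree 3 and lie in exactly two triangles. Each of these children has only one neighbour in $H$. So we can choose non-adjacent children $p$ of $q$ and $p'$ of $q'$. Let $U$ be a witness for $pp'$.

Write $N(p)=\{a,q,r\}$ with $a\in A$, so that $paq$ is a triangle. If $p$ lies in another triangle, then $t(p)=3$. In that case $r$ is adjacent to $q$, so it is a child of $q$ and $N[r]=N[p]$. Since $p'$ misses $q$, Lemma 2(a) then gives $r\notin U$.

So the only possible triangle of $G[U]$ through $p$ is $paq$. Likewise, there is only one possible triangle through $p'$, and it contains $q'$. By Lemma 2(c), $U\setminus\{p,p'\}$ is a triangle containing both $q$ and $q'$. But $q$ misses $q'$, a contradiction.

**Case 2: $t(x)\le1$.** Now every vertex that lies in two triangles has degree at least 4. Every $v\in R$ has a supporter, and the total charge is at most $4-2t(x)$.

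Call adjacent $v,w\in R$ *mates* if $|L(v)\cap L(w)|\ge2$. Start again from the initial charges, and let every vertex without a mate take one unit from one of its supporters. A vertex $w$ pays only if $L(w)$ contains an edge. The final charges are as follows.

* If $\ell(v)=1$, then $v$ ends with $\deg v-3\ge0$.
* If $L(v)$ contains an edge, then every supporter of $v$ is a mate, because $G[A]$ has only one edge. So $v$ pays at most $\deg v-\ell(v)-1$ units, and ends with at least $2\ell(v)-4$.
* Otherwise $v$ pays nothing. Either it receives a unit, or it has a mate and hence degree at least 4. So it ends with at least $\ell(v)-1$. It ends with at least $\ell(v)$ if it has no mate and $\deg v\ge4$.

In particular, all final charges are non-negative, and $v$ ends with at least $\ell(v)-1$ whenever $L(v)$ contains two non-adjacent vertices.

We claim that no $v\in R$ has $L(v)=A$. If $t(x)=1$, the isolated vertex of $G[A]$ has at least two neighbours in $Q$. A vertex with $L(v)=A$ would be one of them, making the total charge at least $2+1>2$. If $t(x)=0$, then no vertex of degree 3 lies in a triangle. By Lemma 2(c), at most one vertex of $A$ has degree 3, so $\sum_{v\in R}\ell(v)\ge8$. Also $P=\emptyset$, so each $v\in R$ ends with at least $\ell(v)-1\ge\ell(v)/2$. The total is at most 4, so $\ell(v)=2$ throughout. This proves the claim.

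Now take non-adjacent $y,z\in A$. By the claim and Lemma 2(a), a witness for $yz$ avoids $x$. So each common neighbour $v$ of $y,z$ in the witness lies in $R$ and has $L(v)=\{y,z\}$. If $R$ has only one vertex with $L(v)=\{y,z\}$, then it has no mate, and it has degree at least 4 by Lemma 2(b). So, whether there is one such vertex or more, together they carry charge at least 2.

There are $3-t(x)$ choices of $\{y,z\}$. The total charge is therefore at least $6-2t(x)$, a contradiction. ∎

**Proposition 7.** *$\delta(G)\ne4$.*

*Proof.* Suppose that $\delta(G)=4$, and let $D$ be the set of vertices of degree 4. Since $\sum_v(5-\deg v)\ge10$, we have $|D|\ge10$.

We first show that every $x\in D$ has $t(x)\le1$. Take $x$ as the root, so $|R|\ge5$. Each $v\in R$ has initial charge at least $\ell(v)-1\ge0$, and the total is at most $7-2t(x)$. So if $t(x)\ge2$, one of the following holds.

* *$t(x)=3$.* The total is at most 1, so $Q$ is a single vertex, with $\ell=2$ and degree 4. It has at most two children, so $|R|\le3$, a contradiction.
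* *$t(x)=2$ and $G[A]$ has an isolated vertex.* This vertex has at least three neighbours in $Q$. The total is at most 3, so it has exactly three, they form all of $Q$, and each has $\ell=2$. None of them can be a parent, so $|R|=3$, a contradiction.
* *$G[A]$ consists of two disjoint edges.* By Lemma 2(b), each of the four non-adjacent pairs in $A$ has a common neighbour in $R$. A vertex with $\ell=1,2,3,4$ serves at most $0,1,2,4$ of these pairs, respectively. This never exceeds its charge, because a vertex with $\ell=4$ has a supporter and hence degree at least 5. So the total is at least $4>3$, a contradiction.

Every $u\in D$ misses some other vertex of $D$. By Lemma 2(c), $u$ therefore lies in exactly one triangle $uhy$. Call $hy$ the *base* of $u$. The same lemma shows that $h$ and $y$ each lie in at least two triangles, so $h,y\notin D$. Thus $G[D]$ has maximum degree at most 2. Since $|D|\ge10$, it contains four pairwise non-adjacent vertices.

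By Lemma 2(c), the bases of any two of these vertices are distinct edges of a common triangle. Four pairwise intersecting edges form a star, and here the leaves of the star are pairwise adjacent. So $G$ contains $K_5$, and hence $W_4$, a contradiction. ∎

Since $2\le\delta(G)\le4$, Propositions 4–7 show that $G$ is of Type I, II or III. Together with Section 2, this proves Theorem 1. ∎

## 7. Ollmann's theorem

**Corollary 8** (Ollmann [3]). *For $n\ge5$ we have $\mathrm{sat}(n,C_4)=\lfloor(3n-5)/2\rfloor$. The extremal graphs are the $n$-vertex graphs of the following two kinds:*

* *a triangle with one pendant edge at each of at least two of its vertices, and any number of pendant triangles at each of its vertices;*
* *a 5-cycle with any number of pendant triangles at each of two consecutive vertices.*

*Proof.* Let $F$ be a $C_4$-saturated graph on $n$ vertices. By (∗∗) and Theorem 1,
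$$e(F)+n\ge\lfloor(5n-5)/2\rfloor,$$
with equality exactly when $K_1\vee F$ is of Type I, II or III. The listed graphs with a vertex adjacent to all others are those of Type I with a star and those of Type III. Deleting that vertex gives the stated graphs. ∎
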